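# Zhao's Hardy inequalities on Finsler manifolds, without the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of W. Zhao's sharp weighted $L^p$ Hardy inequality on Finsler Cartan–Hadamard manifolds. It uses the convexity of the length of a Jacobi field and Minkowski's integral inequality. It needs no Laplacian comparison theorem, no integration by parts and no approximation in Sobolev spaces. The same method gives Zhao's logarithmic inequality and his inequalities under nonnegative weighted Ricci curvature. All five of his main theorems follow, with their sharp constants.

## 1. The theorem and earlier proofs

Let $(M,F)$ be a connected $n$-dimensional Finsler manifold with a smooth positive measure $d\mathfrak m=\sigma\,dx$. Fix $o\in M$ and put
$$
r=d_F(o,\cdot),\qquad |du|=\max\{F^*(du),F^*(-du)\},
$$
where $F^*$ is the dual norm. Write $g_y$ for the fundamental tensor, $\mathbf K$ for the flag curvature, and $\tau(y)=\log(\sqrt{\det g_y}/\sigma)$ for the distortion. The S-curvature is defined along geodesics by $\mathbf S(\dot\gamma)=\frac d{dt}\tau(\dot\gamma)$. The notation $\mathbf S_o\le0$ means that $\mathbf S(\dot\gamma)\le0$ along every minimizing geodesic from $o$, and similarly for $\mathbf S_o\ge0$.

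**Throughout, $F$ is forward complete or backward complete, and $1\le p<\infty$.**

**Theorem A.** *Suppose that $M$ is simply connected, $\mathbf K\le0$ and $\mathbf S_o\le0$. If $\beta>-n$, then*
$$
\int_M r^{\beta+p}|du|^p\,d\mathfrak m\ \ge\ \Big(\frac{n+\beta}{p}\Big)^p\int_M r^\beta|u|^p\,d\mathfrak m,\qquad u\in C_c^\infty(M). \tag{1}
$$
*The constant is sharp if $F(-y)=F(y)$ for all $y\in T_oM$.*

Allowing either kind of completeness lets us treat the distance *to* $o$ at the same time. The reverse metric $\bar F(y)=F(-y)$ has the geodesics of $F$ run backwards, so reversal exchanges the two kinds of completeness. It preserves $|du|$ and bounds on the flag and weighted Ricci curvatures. Moreover,
$$
d_{\bar F}(o,x)=d_F(x,o),\qquad \bar{\mathbf S}(y)=-\mathbf S(-y).
$$

Zhao's main theorem [Z, Theorem 1.1] concerns a forward complete, simply connected manifold with $\mathbf K\le0$ and with $\mathbf S\ge0$ along minimizing geodesics to $o$. It asserts (1) for the distance $d_F(\cdot,o)$, for $1<p<n$ and $\beta>-n$, with sharpness when $F$ is reversible. This follows from Theorem A applied to $\bar F$. Its companion [Z, Theorem 1.2], for $p>n$, follows from Theorem A applied to $F$. Theorems 1.3–1.5 of [Z] are proved in Section 4.

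### Previous work

The Riemannian inequality goes back to Carron [C] for $p=2$; see [DD, YSK] for general $p$. Finsler $L^2$ versions appear in [HKZ, MPV]. Zhao's proof uses a weak divergence inequality, the $p$-Laplacian of powers of $r$, Laplacian comparison, and weighted Sobolev spaces.

The shortest proofs I know integrate by parts directly.

- Nguyen [N] does this in polar coordinates on Riemannian Cartan–Hadamard manifolds, using the Bishop–Günther comparison theorem.
- Kajántó, Kristály, Peter and Zhao [KKPZ] combine convexity, integration by parts and Laplacian comparison in their method of Riccati pairs.
- Kajántó [K] and Li–Xia [LXi] carry the approach of [KKPZ] to Finsler manifolds, using the Finsler Laplacian comparison theorem [S, WX].

### What is new

The contribution is the proof. It replaces each of the three steps of the earlier arguments.

| Step | Earlier proofs | This proof |
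|---|---|---|
| Geometry | Laplacian or volume comparison, resting on index forms or Riccati comparison | The length of a Jacobi field is convex |
| Inequality | Integration by parts with a singular weight, then Hölder or convexity | Fundamental theorem of calculus, then Minkowski |
| Sharpness | Truncated powers, with cutoff estimates or a density argument | One smooth family with an explicit model quotient |

The first step is proved in full, so no comparison theorem is quoted. There is no distinction between $p<n$ and $p>n$. Sharpness needs reversibility only at $o$, and the assumptions $\mathbf K=0$, $\mathbf S_o=0$ in the sharpness part of [Z, Theorem 1.2] are unnecessary. For related sharpness results on irreversible manifolds, see [K, LXi, LXu].

The ingredients are classical. Convexity of Jacobi lengths is the usual argument behind the Cartan–Hadamard theorem. The lemma below is the dilation proof of Hardy's inequality [Fo, §6.3], with a monotone weight inserted. The test functions form a Weyl sequence in the variable $\log r$. Polar decompositions were also used for integral Hardy inequalities by Ruzhansky and Verma [RV].

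## 2. Textbook facts

The following facts can be found in [BCS, Chapters 5–9] and [S].

**(F1) Exponential map.** The map $\exp=\exp_o$ has an open star-shaped maximal domain $E\subset T_oM$. It is $C^1$, smooth away from $0$, and $d\exp_0=\mathrm{id}$. For small $\delta$ it is a $C^1$ diffeomorphism from $\{F<\delta\}$ onto $\{r<\delta\}$, and there $r(\exp v)=F(v)$. Wherever $r$ is smooth, $F^*(dr)=1$.

**(F2) Hopf–Rinow and Cartan–Hadamard.** There is a minimizing geodesic from any point to any other. If $M$ is simply connected and $\mathbf K\le0$, there is only one geodesic $[0,1]\to M$ with given initial and final points. Both conclusions are invariant under reversal, so either kind of completeness suffices.

**(F3) Jacobi equation.** Let $F(y)=1$ and $\gamma(t)=\exp(ty)$. In a parallel $g_{\dot\gamma}$-orthonormal frame along $\gamma$, the $n\times n$ matrix $A(t)$ of $t\,d\exp_{ty}$ satisfies
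$$
A''+\mathcal RA=0,\qquad A(0)=0,\qquad A'(0)=I.
$$
Here $\mathcal R$ is symmetric, $\operatorname{tr}\mathcal R=\mathbf{Ric}(\dot\gamma)$, and $\mathcal R\le0$ if $\mathbf K\le0$.

Let $dv$ be the Lebesgue measure on $T_oM$ that agrees with $\mathfrak m$ at $o$, and write $\exp^*d\mathfrak m=w(v)\,dv$. Then $w$ is continuous and $w(0)=1$. By the definition of $\tau$, a $g_{\dot\gamma}$-orthonormal frame has $\mathfrak m$-volume $e^{-\tau(\dot\gamma)}$. Hence
$$
w(ty)=e^{\tau(y)-\tau(\dot\gamma(t))}\,\big|\det\big(A(t)/t\big)\big|. \tag{2}
$$
In polar coordinates $v=ty$ we have $dv=t^{n-1}dt\,d\nu(y)$, where $\nu$ is a finite measure on $\Sigma=\{y\in T_oM:F(y)=1\}$.

## 3. Proof of Theorem A

**Lemma.** *Let $0<L\le\infty$, $f\in C^1(0,L)$ and $W:(0,L)\to(0,\infty)$. Assume one of the following:*

*(a) $a>0$, $W$ is nondecreasing, and $f(t)\to0$ as $t\to L$;*

*(b) $a<0$, $W$ is nonincreasing, and $f(t)\to0$ as $t\to0$.*

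*Then*
$$
\int_0^L|tf'|^p\,t^{ap-1}W\,dt\ \ge\ |a|^p\int_0^L|f|^p\,t^{ap-1}W\,dt .
$$

*Proof.* Put $G(t)=t^{a+1}|f'(t)|W(t)^{1/p}$ for $t<L$, and $G(t)=0$ for $t\ge L$. In case (a), use $|f(t)|\le\int_t^L|f'(s)|\,ds$ and $W(t)\le W(s)$, and substitute $s=\lambda t$:
$$
t^a|f(t)|W(t)^{1/p}\le\int_1^\infty G(\lambda t)\,\lambda^{-a-1}\,d\lambda .
$$
Dilations preserve the norm of $L^p((0,\infty),dt/t)$. By Minkowski's integral inequality, the right side therefore has norm at most $\|G\|\int_1^\infty\lambda^{-a-1}d\lambda=\|G\|/|a|$. This is the assertion. In case (b), start from $|f(t)|\le\int_0^t|f'|$ and integrate over $0<\lambda<1$ instead. ∎

**Step 1: $w$ is nondecreasing along rays.** Let $J=A\xi$ with $0\ne\xi\in\mathbb R^n$. As long as $J\ne0$,
$$
|J|''=\frac{|J|^2|J'|^2-\langle J,J'\rangle^2}{|J|^3}-\frac{\langle\mathcal RJ,J\rangle}{|J|}\ \ge\ 0 .
$$
Since $J(0)=0$, the ratio $|J(t)|/t$ is nondecreasing from its initial value $|\xi|$. In particular $J$ never vanishes again, so $A(t)$ is invertible for $t>0$. For $s<t$, the matrix $(A(t)/t)(A(s)/s)^{-1}$ shortens no vector, so its determinant has modulus at least $1$.

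By (F2) every geodesic is minimizing, so $\mathbf S_o\le0$ says that $\tau(\dot\gamma(t))$ is nonincreasing. Both factors in (2) are therefore positive and nondecreasing.

**Step 2: the inequality.** By (F2), $\exp:E\to M$ is bijective and $r(\exp v)=F(v)$. Since $w>0$, it is a $C^1$ diffeomorphism. Put $L(y)=\sup\{t:ty\in E\}$. For Borel $h\ge0$, a change of variables gives
$$
\int_M h\,d\mathfrak m=\int_\Sigma\int_0^{L(y)}h(\exp ty)\,t^{n-1}w(ty)\,dt\,d\nu(y). \tag{3}
$$
Let $f(t)=u(\exp ty)$. Then $|f'|\le|du|$, because the geodesic has unit speed. Also $f$ vanishes near $L(y)$, because $u\circ\exp$ has compact support in $E$. Apply part (a) of the lemma with $a=(n+\beta)/p$ and $W(t)=w(ty)$, and integrate over $\Sigma$. This gives (1).

**Step 3: sharpness.** Fix a nonzero $\phi\in C_c^\infty((1,2))$ and set
$$
f_\varepsilon(t)=t^{-a}\phi(-\varepsilon\log t).
$$
This smooth function is supported in $(e^{-2/\varepsilon},e^{-1/\varepsilon})$. For any real $a$, the substitution $s=-\varepsilon\log t$ gives
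$$
\frac{\int_0^\infty|tf_\varepsilon'|^p\,t^{ap-1}dt}{\int_0^\infty|f_\varepsilon|^p\,t^{ap-1}dt}
=\frac{\int_1^2|a\phi+\varepsilon\phi'|^p\,ds}{\int_1^2|\phi|^p\,ds}\ \longrightarrow\ |a|^p\qquad(\varepsilon\to0). \tag{4}
$$

Take $a=(n+\beta)/p$ and $u_\varepsilon=f_\varepsilon(r)$. By (F1), $u_\varepsilon\in C_c^\infty(M\setminus\{o\})$ for small $\varepsilon$, and the supports shrink to $o$. On these supports $w\to1$ uniformly. Also $|dr|\to1$ uniformly, because $F^*(dr)=1$ and $F^*$ is continuous and symmetric at $o$. Since $|du_\varepsilon|=|f'_\varepsilon(r)|\,|dr|$, (3) and (4) yield
$$
\frac{\int_M r^{\beta+p}|du_\varepsilon|^p\,d\mathfrak m}{\int_M r^\beta|u_\varepsilon|^p\,d\mathfrak m}\ \longrightarrow\ \Big|\frac{n+\beta}p\Big|^p. \tag{5}
$$
This proves Theorem A. ∎

Step 3 takes place in the small ball of (F1). Thus (5) holds for every real $\beta$, with no assumption on curvature or topology.

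## 4. Zhao's other three theorems

### The logarithmic inequality

The next result contains [Z, Theorem 1.3].

**Theorem B.** *Suppose that $M$ is simply connected, $F$ is reversible, $\mathbf K\le0$ and $\mathbf S_o\le0$. Let $R>0$, $p\le n$ and $\beta<-1$. Put $\Omega=\{r<R\}$ and $\rho=\log(R/r)$. Then*
$$
\int_\Omega\rho^{\beta+p}|du|^p\,d\mathfrak m\ \ge\ \Big|\frac{\beta+1}p\Big|^p\int_\Omega\rho^\beta\frac{|u|^p}{r^p}\,d\mathfrak m,\qquad u\in C_c^\infty(\Omega),
$$
*and the constant is sharp.*

*Proof.* Here $E=T_oM$. Substitute $t=Re^{-s}$ in (3), and put
$$
f(s)=u(\exp ty),\qquad W_y(s)=t^{n-p}w(ty),\qquad a=(\beta+1)/p<0 .
$$
By Step 1 and $p\le n$, the function $W_y$ is nonincreasing in $s$. Moreover, $f$ vanishes near $s=0$, and $|f'(s)|\le t|du|$. Part (b) of the lemma, integrated over $\Sigma$, is the stated inequality.

For sharpness take $u=f_\varepsilon(\rho)\in C_c^\infty(\Omega)$, for which $|f'(s)|=t|du|$. Since $w$ is positive and continuous, $W_y(s)/W_y(0)\to1$ as $s\to0$, uniformly in $y\in\Sigma$. By (4), the quotient of the two integrals tends to $|a|^p$. ∎

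### Nonnegative weighted Ricci curvature

Along a unit speed geodesic write $S(t)=\mathbf S(\dot\gamma(t))$. Recall that
$$
\mathbf{Ric}_\infty=\mathbf{Ric}+S',\qquad \mathbf{Ric}_N=\mathbf{Ric}_\infty-\frac{S^2}{N-n}\quad(n<N<\infty).
$$
The condition $\mathbf{Ric}_n\ge0$ means $\mathbf S=0$ and $\mathbf{Ric}\ge0$.

**Theorem C.** *Assume one of the following:*

*(i) $\mathbf{Ric}_N\ge0$ for some $N\in[n,\infty)$;*

*(ii) $\mathbf{Ric}_\infty\ge0$ and $\mathbf S_o\ge0$, in which case put $N=n$.*

*If $\beta<-N$, then every $u\in C^1(M)$ with $u(o)=0$ satisfies*
$$
\int_M r^{\beta+p}|du|^p\,d\mathfrak m\ \ge\ \Big|\frac{N+\beta}p\Big|^p\int_M r^\beta|u|^p\,d\mathfrak m,
$$
*where the integrals may be infinite. If $N=n$ and $F$ is reversible on $T_oM$, the constant is sharp, even within $C_c^\infty(M\setminus\{o\})$.*

Case (i), applied to $F$ and to $\bar F$, gives both parts of [Z, Theorem 1.4]. Case (ii) gives [Z, Theorem 1.5] on closed weighted Riemannian manifolds. Indeed, for $d\mathfrak m=e^{-V}d\mathrm{vol}$ we have $S=\partial_rV$, and $\mathbf{Ric}_\infty$ is the Bakry–Émery tensor. The restrictions $p\ne N$ and $p+\beta>-n$ in [Z] are not needed.

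We use one more textbook fact [BCS, Chapters 7–8].

**(F4)** An interior point of a minimizing geodesic from $o$ is not conjugate to $o$ along it, and is reached by no other minimizing geodesic from $o$.

*Proof of Theorem C.* The set $C=\{v\in E:r(\exp v)=F(v)\}$ is star-shaped and closed in $E$. By (F2), $\exp C=M$. Now define $L(y)=\sup\{t:ty\in C\}$ and
$$
D=\{ty:y\in\Sigma,\ 0\le t<L(y)\}=\bigcup_{k\ge2}(1-1/k)C .
$$
The Borel set $C\setminus D$ meets each ray at most once. It is therefore null, and so is its image under the $C^1$ map $\exp$. By (F4), $\exp$ is injective and nonsingular on $D$. Hence (3) holds with this $L$.

Fix $y$, and for $0<t<L(y)$ let $B=A'A^{-1}-I/t$. By (F3), $A^{\mathsf T}A'-A'^{\mathsf T}A$ is constant, hence zero, so $B$ is symmetric. Also by (F3),
$$
(t^2B)'=-t^2(\mathcal R+B^2),\qquad B=O(t)\ \text{ as }t\to0 .
$$
By (2), $H:=\frac d{dt}\log w(ty)=\operatorname{tr}B-S$. Since $\operatorname{tr}B^2\ge0$,
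$$
(t^2H)'\ \le\ -t^2\,\mathbf{Ric}_\infty-2tS\ \le\ N-n .
$$
The last inequality is immediate when $N=n$. When $N>n$, it follows from $-x^2/(N-n)-2x\le N-n$ with $x=tS$.

Integrating from $0$ gives $H\le(N-n)/t$, so $W(t)=t^{n-N}w(ty)$ is nonincreasing. (This is the weighted Bishop inequality; compare [OS, WW].) Apply part (b) of the lemma to $f(t)=u(\exp ty)$ with $a=(N+\beta)/p$, and integrate over $\Sigma$. Sharpness follows from (5). ∎

## 5. Two remarks

**The Funk ball.** The Funk metric on the Euclidean unit ball has infinite reversibility, but it is Euclidean at the centre. With the Busemann–Hausdorff measure it has $\mathbf K=-1/4$ and $\mathbf S=\frac{n+1}2F$. Apply Theorem A to its reverse, with $n\ge3$. It shows that the constant in the inequality
$$
\int|du|^2\,d\mathfrak m\ \ge\ \frac{(n-2)^2}4\int\frac{u^2}{d_F(x,0)^2}\,d\mathfrak m,
$$
stated in the introduction of [Z], is sharp.

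**Simple connectivity cannot be dropped.** Theorems 3.8 and 3.9 of the June 2019 version of [Z] state (1) without this hypothesis, and in that generality it fails. Take the flat cylinder $\mathbb R\times\mathbb T^{n-1}$ with $n\ge2$ and $-n<\beta<-1$. Let $u_k=\chi(x_1/k)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. The left side of (1) is $O(k^{\beta+1})$ and tends to $0$, while the right side stays bounded away from $0$. This does not affect Theorems 1.1–1.5 of [Z].
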